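\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{mydef}[mythm]{Definition}
\newtheorem{myex}[mythm]{Example}
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem{mylem}[mythm]{Lemma}

\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{A Short Construction of Kakeya-Type Sets in Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fraser's theorem on measure-zero Kakeya-type sets over a local field with finite residue field. The proof consists of one estimate for an explicit series $\phi$, the chain rule, and the disjointness of maximal balls. It requires only pointwise differentiability. We also show that, in the critical dimension, the ``almost everywhere'' in the theorem's rank hypothesis can be taken along the graph of $\phi$ but not in the ambient space.
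\end{abstract}

\section{Introduction and Background}

A \emph{Kakeya set} in $\mathbb{R}^n$ is a set containing a translate of every unit segment. Besicovitch shows in \cite{B28} that such a set can have measure zero when $n \geq 2$. Sawyer gives an analytic construction in \cite{S87}: he finds a single function $\phi$ whose difference with any $C^1$ function has a null range. Wisewell extends this in \cite{W04} to families of surfaces $z = f(x,y,w)$ indexed by two parameters $x$ and $y$. Under suitable hypotheses, the surfaces with $y = \phi(x)$ all fit into one null set.

The non-archimedean problem is raised by Ellenberg, Oberlin and Tao in \cite{EOT10}, and Dummit and Hablicsek produce a null Kakeya set over $\mathbb{F}_\ell[[t]]$ in \cite{DH13}. In \cite{F16}, Fraser carries the method of Sawyer and Wisewell over to every local field $K$ with finite residue field. His main theorem provides a continuous $\phi : K^p \to K^q$ such that $x \mapsto f(x,\phi(x))$ has a null range whenever $p \leq n-d \leq q$, the map $f : K^p \times K^q \to K^{n-d}$ is very strongly differentiable on compact sets (Definition \ref{Diff}), and $\p f/\p y$ has full rank ``a.e.\ in $x$ and $y$''. We know of no other proof of this theorem. Caruso obtains null Kakeya sets from random Lipschitz functions in \cite{C18}, but no Lipschitz $\phi$ has Fraser's universal property when $p=q=n-d$, since $x \mapsto x + \varepsilon\phi(x)$ is then onto for small $\varepsilon \in K$.

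Fraser multiplies successive blocks of digits of $x$ by the terms of a sequence that is dense among continuous matrix-valued \emph{functions}. He then looks for one scale at which $f(x,\phi(x))$ contracts all balls at once. This leads to a decomposition into six terms, with five uniform error estimates that rely in part on H\"older continuity of the derivative.

We keep the digit blocks and the cancellation of $\p f/\p x$ against $\p f/\p y$, both of which come from \cite{S87,W04,F16}. The simplification is to let the scale depend on the point. A dense sequence of \emph{constant} matrices is then enough, and no estimate on $f$ needs to be uniform. At every point, our $\phi$ has every matrix as its derivative along some sequence of scales. In this it resembles the universal primitives of Marcinkiewicz \cite{M35}. Treating a dense set of parameters one at a time is also the principle of K\"orner's category construction of Besicovitch sets \cite{K03}.

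The rank hypothesis needs a correction. The argument in \cite[Lemma 4.5]{F16} uses a right inverse of $\p f/\p y$ at every point of the graph of $\phi$, and this graph is a null set. If ``a.e.'' refers to the measure on $K^p \times K^q$, then the statement is \emph{false} for $p = n-d$, whichever continuous $\phi$ is chosen (Example \ref{Counter}). We therefore ask for full rank at almost every point of the graph, which is less than that argument uses. For $p<n-d$ we need no rank hypothesis at all. Under the ambient reading of ``a.e.'', the conclusion still holds for almost every translate of $\phi$ (Corollary \ref{Translate}).

\begin{mythm}\label{Func}
Let $R$ be a complete discrete valuation ring whose residue field has $\ell < \infty$ elements, and let $K$ be its field of fractions. For all $p,q \geq 1$ there is a continuous $\phi : K^p \to R^q \subset K^q$ for which the following holds.

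Suppose that $p \leq n-d \leq q$ and that $f : K^p \times K^q \to K^{n-d}$ is differentiable at each point $(x,\phi(x))$. If $p = n-d$, suppose also that $\frac{\p f}{\p y}(x,\phi(x))$ has full rank for almost every $x$. Then
\[ \{ f(x,\phi(x)) : x \in K^p \} \]
is a null subset of $K^{n-d}$.
\end{mythm}

Completeness of $R$ is assumed tacitly in \cite{F16}. The rank condition can be checked without knowing $\phi$ if, for almost every $x$, the rank is full for all $y$. As in the earlier papers, Fubini's theorem turns Theorem \ref{Func} into a packing result.

\begin{mythm}\label{Set}
Let $f : K^p \times K^q \times K^d \to K^{n-d}$. Suppose that each $f(x,y,\cdot)$ is measurable, and that $f(\cdot,\cdot,w)$ satisfies the hypotheses of Theorem \ref{Func} for almost every $w$. Then
\[ T = \{ (w, f(x,\phi(x),w)) : x \in K^p,\ w \in K^d \} \]
is a null subset of $K^n$.
\end{mythm}

The proof of Theorem \ref{Func} consists of Lemma \ref{Cover}, Section \ref{SecPhi} and Section \ref{SecProof}.

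\section{Preliminaries}

Fix a generator $t$ of the maximal ideal of $R$, with $|t| = \ell^{-1}$, and a set $S \ni 0$ of representatives of $R/tR$. The norm of a vector or matrix is the largest absolute value of an entry. It is ultrametric and satisfies $\norm{Mx} \leq \norm{M}\norm{x}$. Each $x \in K^p$ has a unique expansion
\[ x = \sum_j x_j t^j, \qquad x_j \in S^p, \]
with finitely many nonzero digits $x_j$ of negative index. Two points are within distance $\ell^{-N}$ exactly when their digits of index less than $N$ agree.

A \emph{ball} is a set $B(x,r) = \{x' : \norm{x'-x} \leq r\}$ with $r$ an integer power of $\ell$. Balls are compact and open, there are countably many of them, and any two are nested or disjoint. We write $|E|$ for the outer Haar measure of a set $E$, normalized so that a ball of radius $r$ in $K^p$ has measure $r^p$.

\begin{mydef}\label{Diff}
A map $f$ between finite-dimensional spaces over $K$ is differentiable at $z$ if there is a linear map $f'(z)$ such that
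\[ \norm{f(z+h) - f(z) - f'(z)h} = o(\norm{h}) \qquad \text{as } h \to 0. \]
It is very strongly differentiable on a compact set $\Omega$ if, for some $\alpha>0$, the left side is $o(\norm{h}^{1+\alpha})$ uniformly for $z, z+h \in \Omega$.
\end{mydef}

We use the second notion only for comparison with \cite{F16}. It implies the first, even if the estimate is imposed on $f(x,y)$ in $x$ and in $y$ separately, uniformly on compact subsets of $K^p \times K^q$. Indeed, $\frac{\p f}{\p x}(x,\cdot)$ is then continuous, being a locally uniform limit of continuous difference quotients, and
\[ f(x+u,y+v) - f(x,y) = \frac{\p f}{\p x}(x,y+v)\,u + \frac{\p f}{\p y}(x,y)\,v + o(\norm{u}) + o(\norm{v}). \]

The next lemma is an ultrametric form of the classical covering argument behind Luzin's condition (N) and the easy case of Sard's theorem; compare \cite[Section 3]{KMZ}. For an arbitrary map $g : K^p \to K^m$, put
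\[ J_g(x) = \liminf_{r \to 0} \frac{|g(B(x,r))|}{|B(x,r)|}. \]

\begin{mylem}\label{Cover}
If $J_g$ is finite everywhere and zero almost everywhere, then $g(K^p)$ is null.
\end{mylem}

\begin{proof}
Suppose that $J_g < \lambda$ on a set $E$, where $0<\lambda<\infty$, and let $U \supset E$ be open. The balls $B \subset U$ of radius at most $1$ with $|g(B)| \leq \lambda |B|$ cover $E$. The maximal such balls also cover $E$, and they are disjoint. Summing over them gives $|g(E)| \leq \lambda |U|$, and taking the infimum over $U$ gives
\[ |g(E)| \leq \lambda |E|. \]
Hence the null sets $\{0 < J_g < \lambda\}$, $\lambda = 1,2,\ldots$, have null images. Letting $\lambda \to 0$ shows that the intersection of $\{J_g = 0\}$ with any ball has a null image too. These countably many sets cover $K^p$.
\end{proof}

\section{Definition of $\phi$}\label{SecPhi}

Choose a dense sequence $M_0, M_1, \ldots$ of $q$-by-$p$ matrices over $K$ with $\norm{M_k} \leq \ell^k$. Any dense sequence meets this bound once enough zero matrices are inserted into it. The space of matrices has no isolated points, so every matrix is the limit of a subsequence. Put $r_k = \ell^{-k^2}$, and for $x \in K^p$ define
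\[ \phi(x) = \sum_{k=0}^\infty M_k P_k(x), \qquad \text{where} \quad P_k(x) = \sum_{k^2 \leq j < (k+1)^2} x_j t^j. \]
The $k$th summand is locally constant and has norm at most $\ell^{k-k^2} \leq 1$. The series therefore converges uniformly to a continuous function with values in $R^q$.

\begin{mylem}\label{Linear}
If $x \in K^p$ and $\norm{h} \leq r_k$, then
\[ \norm{\phi(x+h) - \phi(x) - M_k h} \leq \ell^{-k} r_k. \]
\end{mylem}

\begin{proof}
Let $\Delta_i = P_i(x+h) - P_i(x)$, so that $\norm{\Delta_i} \leq \ell^{-i^2}$. The digits of $x$ and $x+h$ of index less than $k^2$ agree. Thus $\Delta_i = 0$ for $i<k$, and $h = \sum_{i \geq k} \Delta_i$. It follows that
\[ \norm{\phi(x+h) - \phi(x) - M_k h} = \Big\| \sum_{i>k} (M_i - M_k)\Delta_i \Big\| \leq \max_{i>k} \ell^{i-i^2} = \ell^{-k} r_k. \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{Func}}\label{SecProof}

Write $m = n-d$ and $g(x) = f(x,\phi(x))$. Fix $x$, and let $f_x$ and $f_y$ denote the two partial derivatives of $f$ at $(x,\phi(x))$.

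Let $M$ be any $q$-by-$p$ matrix, and let $k \to \infty$ along a subsequence for which $M_k \to M$. By Lemma \ref{Linear}, uniformly for $\norm{h} \leq r_k$,
\[ \phi(x+h) - \phi(x) = Mh + o(r_k). \]
In particular this increment is $O(r_k)$. Differentiability of $f$ at the single point $(x,\phi(x))$ now gives, again uniformly for $\norm{h} \leq r_k$,
\[ g(x+h) - g(x) = (f_x + f_y M)h + o(r_k). \]
So $g(B(x,r_k))$ lies within distance $(\norm{f_x + f_y M} + o(1))\,r_k$ of $g(x)$, and
\[ \frac{|g(B(x,r_k))|}{|B(x,r_k)|} \leq \big( \norm{f_x + f_y M} + o(1) \big)^m\, r_k^{m-p}. \]

Taking $M = 0$ shows that $J_g(x)$ is finite for every $x$, and that it is zero if $p<m$. If $p = m$, then $f_y$ is surjective for almost every $x$. For such $x$ we can choose $M$ with $f_y M = -f_x$, which gives $J_g(x) = 0$. In both cases $g(K^p)$ is null by Lemma \ref{Cover}. \qed

\section{Construction of Kakeya-Like Sets}\label{SecSets}

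We deduce Theorem \ref{Set} as in \cite[Section 5]{F16}. Let $W \subset K^d$ be a measurable set with null complement such that $f(\cdot,\cdot,w)$ satisfies the hypotheses of Theorem \ref{Func} for all $w \in W$. For these $w$, the map $g_w(x) = f(x,\phi(x),w)$ is continuous and has a null range. Given a ball $B \subset K^p$, choose a countable dense set $D \subset B$ and put
\[ T_B = \Big\{ (w,z) \in W \times K^{n-d} : \inf_{x \in D} \norm{g_w(x) - z} = 0 \Big\}. \]
A countable infimum of measurable functions is measurable, so $T_B$ is measurable. Since $B$ is compact, the slice of $T_B$ over $w \in W$ is the null set $g_w(B)$. Thus $T_B$ is null by Fubini's theorem. The countably many sets $T_B$, together with the null set $(K^d \setminus W) \times K^{n-d}$, cover $T$. This proves Theorem \ref{Set}.

A rank condition that holds almost everywhere in the ambient space is enough if we are allowed to add a constant to $\phi$.

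\begin{mycor}\label{Translate}
In Theorem \ref{Func} or \ref{Set}, let $f$ be everywhere differentiable in $(x,y)$, and replace the rank condition by the condition that $\p f/\p y$ has full rank outside a null subset $Z$ of the domain of $f$. Then for almost every $c \in K^q$ the conclusion holds with $\phi + c$ in place of $\phi$.
\end{mycor}

\begin{proof}
We treat Theorem \ref{Set}; for Theorem \ref{Func}, omit $w$. By Fubini's theorem, the homeomorphism $(x,c,w) \mapsto (x,\phi(x)+c,w)$ preserves measure, so the preimage of $Z$ is null. For almost every $c$, therefore, $(x,\phi(x)+c,w) \notin Z$ for almost every $(x,w)$. For such $c$ the theorem applies to $f(x,y+c,w)$.
\end{proof}

\section{Results for Discrete Valuation Rings}

\begin{mycor}\label{Ring}
Theorems \ref{Func} and \ref{Set} remain true when $x$, $y$ and $w$ range over $R^p$, $R^q$ and $R^d$, and $f$ takes values in $R^{n-d}$.
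\end{mycor}

\begin{proof}
The sets $R^p$, $R^q$ and $R^d$ are balls, hence open, and $\phi(R^p) \subset R^q$. The arguments of Lemma \ref{Cover} and Sections \ref{SecProof} and \ref{SecSets} apply unchanged on these domains.
\end{proof}

\section{Examples}

We first recover the two examples of \cite{F16}, in any dimension $n \geq 2$. In both, $d = 1$ and $p = q = n-1$.

\begin{myex}
For $f(x,y,w) = wx - y$, the null set $T \subset K^n$ contains a line with direction $(1,x)$ for each $x \in K^{n-1}$.
\end{myex}

Every direction is represented by a vector in $R^n$ with some coordinate equal to $1$. A finite union of copies of $T$ with permuted coordinates is therefore a null Kakeya set in $K^n$. Corollary \ref{Ring} gives one in $R^n$ in the same way.

\begin{myex}
For $f(x,y,w) = wy - x$, the rank condition holds whenever $w \neq 0$. The null set $T$ is of Nikodym type: through each point of the hyperplane $w = 0$ it contains a line transverse to that hyperplane.
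\end{myex}

The last example shows that the correction to the rank hypothesis cannot be avoided.

\begin{myex}\label{Counter}
Let $p \leq q$, and let $\psi : K^p \to K^q$ be any continuous function. There is a map $f : K^p \times K^q \to K^p$, very strongly differentiable on every compact set, such that $\p f/\p y$ has full rank almost everywhere in $K^p \times K^q$ and yet $f(x,\psi(x)) = x$ for all $x$.
\end{myex}

\begin{proof}
The graph $\Gamma$ of $\psi$ is closed, and it is null by Fubini's theorem. Let $\delta(z)$ be the distance from $z = (x,y)$ to $\Gamma$. Off $\Gamma$ it is an integer power of $\ell$. Put $a(z) = t^{2j}$ where $\delta(z) = \ell^{-j}$, and $a(z) = 0$ on $\Gamma$, so that $|a| = \delta^2$. Let $\pi : K^q \to K^p$ be the projection onto the first $p$ coordinates, and define
\[ f(x,y) = x + a(x,y)\,\pi(y). \]
Then $f(x,\psi(x)) = x$. For $h = (u,v)$ we have
\[ f(z+h) - f(z) - \big(u + a(z)\pi(v)\big) = \big(a(z+h) - a(z)\big)\,\pi(y+v). \]
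If $\norm{h} < \delta(z)$, the ultrametric inequality gives $\delta(z+h) = \delta(z)$, and the right side vanishes. Otherwise $\delta(z)$ and $\delta(z+h)$ are both at most $\norm{h}$, and the right side has norm at most $\norm{h}^2 \norm{y+v}$. Hence $f$ is very strongly differentiable on compact sets, with $\alpha = 1/2$. Its derivative $\p f/\p y = a(z)\pi$ has full rank at every point outside $\Gamma$.
\end{proof}

\end{document}
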